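\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ques}[theorem]{Question}
\newenvironment{poc}{\begin{proof}[Proof of the claim]}{\end{proof}}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\VC}{\operatorname{VC}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{Almost complete families in the Erd\H{o}s--Frankl--Pach problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1984, Frankl and Pach proved that an \(r\)-uniform family on \(n\) points with VC-dimension at most \(d<r\) has at most \(\binom nd\) members. The true maximum has mainly been studied for \(r=d+1\) and \(n\) much larger than \(d\). When \(n\) is close to \(2d\), the known upper and lower bounds differ by a constant factor.

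We determine, for all uniformities, when such a family can contain almost all \(r\)-sets. For \(d<r<n-d\), this is possible if and only if \((r-d)(n-r-d)=o(n)\), and the Frankl--Pach bound is asymptotically sharp throughout this range. For example, the VC-dimension of the middle layer can be lowered by \(t\) at the cost of a vanishing proportion of its members exactly when \(t=o(\sqrt n)\). We also show that, for fixed \(r-d\) and \(r/n\to p\), finite cores of the kind used by Tran and Xu are asymptotically optimal for all but countably many \(p\).
\end{abstract}

\section{Introduction}

A family \(\cF\subseteq 2^{[n]}\) \emph{shatters} a set \(S\) if each subset of \(S\) is a \emph{trace} \(F\cap S\) of some \(F\in\cF\). Its \emph{VC-dimension} \(\VC(\cF)\) is the maximum size of a set that it shatters. By the Sauer--Shelah theorem~\cite{Sauer,Shelah,VC}, no family of VC-dimension at most \(d\) is larger than the family of all sets of size at most \(d\).

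The corresponding problem for uniform families goes back to Erd\H{o}s~\cite{Erdos} and to Frankl and Pach~\cite{FP}. Let \(M(n,r,d)\) be the largest size of a family \(\cF\subseteq\binom{[n]}{r}\) with \(\VC(\cF)\le d\), and put \(M_d(n)=M(n,d+1,d)\). The complete family \(\binom{[n]}r\) has VC-dimension \(\min\{r,n-r\}\), so the problem is nontrivial precisely when \(d<r<n-d\). In this range, Frankl and Pach~\cite{FP} proved that
\begin{equation}\label{eq:FP}
        M(n,r,d)\le\binom nd .
\end{equation}
For \(d\ge2\), the inequality is strict. This is due to Ge, Xu, Yip, Zhang and Zhao~\cite{GXYZZ} for \(r=d+1\), and to Zhao and Ge~\cite{ZGshadow} for general \(r\).

Most work has concerned \(M_d(n)\) with \(d\) fixed. Erd\H{o}s, Frankl and Pach expected a star, of size \(\binom{n-1}d\), to be optimal for large \(n\). Ahlswede and Khachatrian~\cite{AK} gained a further \(\binom{n-4}{d-2}\) sets, and Mubayi and Zhao~\cite{MZ} conjectured that nothing more can be gained. Their conjecture was confirmed for \(d=2\) by Wang, Xu and Zhang~\cite{WXZ}, and refuted for every \(d\ge3\) by Tran and Xu~\cite{TX} and, independently, by Zhao and Ge~\cite{ZGfirst}. In the other direction, Yang and Yu~\cite{YY}, improving a result of Chao, Xu, Yip and Zhang~\cite{CXYZ}, showed that \(M_d(n)\le\binom{n-1}d+O_d(n^{d-2})\).

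The problem is posed for all \(n\ge 2d+2\), see~\cite[Question~1.1]{TX}. When \(n\) is comparable with \(d\), these results do not determine even the leading term. For instance, Zhao and Ge~\cite{ZGlift} combined the two recent constructions to obtain
\[
        M_d(n)\ge\binom{n-1}{d}+\binom{n-4}{d-2}+M_{d-3}(n-5)+2M_{d-4}(n-6).
\]
For \(n=(2+o(1))d\), iterating this inequality gives a proportion \(3/5-o(1)\) of all \((d+1)\)-sets, whereas \eqref{eq:FP} permits almost all of them. For general \(r\le n/2\), the classical examples are the \((r-d)\)-intersecting families, which contain at most half of all \(r\)-sets. This leads to a basic question.

\begin{ques}\label{ques:dense}
For which \(n\), \(r\) and \(d\) can a family of VC-dimension at most \(d\) contain almost all \(r\)-subsets of \([n]\)?
\end{ques}

Our main result answers Question~\ref{ques:dense} completely.

\begin{theorem}\label{thm:main}
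Let \(0\le d<r<n-d\), and put \(\gamma=(r-d)(n-r-d)/n\).
\begin{itemize}
\item[\rm (i)] We have \(M(n,r,d)\le\binom nd\le e^{-\gamma}\binom nr\).
\item[\rm (ii)] If \(\gamma<1\), then
\[
        M(n,r,d)\ge\left(1-\frac{10^5}{\log_2(1/\gamma)}\right)\binom nr .
\]
\end{itemize}
Consequently, \(M(n,r,d)=(1-o(1))\binom nr\) if and only if \((r-d)(n-r-d)=o(n)\). In that case, also \(M(n,r,d)=(1-o(1))\binom nd\).
\end{theorem}

Part (i) is a direct consequence of \eqref{eq:FP}; the new content is part (ii). For the middle layer \(r=n/2\) and \(d=n/2-t\), we have \(\gamma=t^2/n\), so the threshold lies at \(t=\Theta(\sqrt n)\). For \(r=d+1\), we have \(\gamma=(n-2d-1)/n\). In particular,
\[
        M_d(2d+2)=\left(1-O\left(\frac1{\log d}\right)\right)\binom{2d+2}{d+1}.
\]

As in the construction of Tran and Xu, membership in our families is decided on a core. The following notion is modelled on their certificate table, which corresponds to the case \(t=1\).

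\begin{defn}\label{def:core}
Let \(t\ge1\) be an integer and let \(C\) be a finite set. A family \(\cB\subseteq2^C\) is a \emph{\(t\)-core} if every \(S\subseteq C\) has a subset \(\sigma(S)\) such that no \(Q\in\cB\) satisfies
\[
        |Q|<|S|+t\quad\text{and}\quad Q\cap S=\sigma(S).
\]
\end{defn}

Tran and Xu used a core on six points, and suggested that larger cores might improve the lower order terms. Our second result shows that, when \(r\) is proportional to \(n\), finite cores essentially determine the leading term. For \(0<p<1\), let
\[
        \mu_p(\cB)=\sum_{P\in\cB}p^{|P|}(1-p)^{|C|-|P|},
\]
and let \(m_t(p)\) be the supremum of \(\mu_p(\cB)\) over all \(t\)-cores on all finite sets \(C\).

\begin{theorem}\label{thm:limit}
Fix \(t\ge1\). The function \(m_t\) is nondecreasing on \((0,1)\). If \(m_t\) is continuous at \(p\), and \(n\to\infty\) with \(r/n\to p\), then
\[
        M(n,r,r-t)=\big(m_t(p)+o(1)\big)\binom nr .
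\]
In particular, this holds for all but countably many \(p\). It also holds for \(p=1/2\), where \(m_t(1/2)=1\).
\end{theorem}

The idea behind Theorem~\ref{thm:main}(ii) is to make one deleted configuration supply missing traces for many retained configurations. Take a chain \(U_1\subset\dots\subset U_L\), and delete the sets that contain less than half of every \(U_i\). Suppose that \(F\) contains more than half of each of \(U_1,\dots,U_g\), and less than half of each later \(U_i\). Then the trace \(F\setminus U_g\) is missing on \(F\). Indeed, a set realizing this trace would be small on \(U_1,\dots,U_g\) because it avoids \(F\) there. It would be small on the later sets because it has the same size as \(F\). We show that the \(L\) choices of \(g\) together account for \(\Omega(L)\) times as many sets as were deleted. Many disjoint chains then cover almost everything.

\section{Proof of Theorem~\ref{thm:main}}

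Throughout, \(t=r-d\). We first record how a core produces a uniform family. For \(t=1\), this is the argument used in~\cite{TX}.

\begin{fact}\label{fact:lift}
Let \(C\subseteq[n]\), and let \(\cB\subseteq2^C\) be a \(t\)-core. Then the family \(\cF=\{F\in\binom{[n]}r:F\cap C\in\cB\}\) satisfies \(\VC(\cF)\le r-t\).
\end{fact}

\begin{proof}
Let \(T\subseteq[n]\) have size \(r-t+1\), and put \(S=T\cap C\). Suppose that some \(F\in\cF\) has trace \(\sigma(S)\cup(T\setminus C)\) on \(T\). Then \(Q=F\cap C\) belongs to \(\cB\), satisfies \(Q\cap S=\sigma(S)\), and has size at most \(r-|T\setminus C|=|S|+t-1\). This contradicts Definition~\ref{def:core}, so \(T\) is not shattered.
\end{proof}

The main step is the construction of dense cores on few points.

\begin{prop}\label{prop:core}
For all integers \(t,J\ge1\), there is a \(t\)-core \(\cB\subseteq2^C\) with
\[
        |C|\le t^2\,2^{32\cdot2^J}
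        \quad\text{and}\quad
        \mu_{1/2}(\cB)\ge1-601\cdot2^{-J}.
\]
\end{prop}

We need two lemmas. For finite sets \(U\) and \(X\), write
\[
        Y_U(X)=|X\cap U|-\frac{|U|}2 .
\]
The first lemma describes the sets that could realize a trace of the form \(S\setminus A\).

\begin{lemma}\label{lem:flip}
Let \(S,P,Q,A,U\) be finite sets with \(S\subseteq P\), \(Q\cap S=S\setminus A\), and \(|P|,|Q|<|S|+t\).
\begin{itemize}
\item[\rm (a)] If \(U\subseteq A\), then \(Y_U(Q)<-Y_U(P)+t\).
\item[\rm (b)] If \(U\supseteq A\), then \(Y_U(Q)<Y_U(P)+t\).
\item[\rm (c)] If \(U\cap A=\emptyset\), then \(|Y_U(Q)-Y_U(P)|<Y_A(P)-Y_A(Q)+2t\).
\end{itemize}
\end{lemma}

\begin{proof}
Note that \(|P\setminus S|<t\). If \(U\subseteq A\), then \(Q\) avoids \(S\cap U\). Hence
\[
        |Q\cap U|\le|U|-|S\cap U|<|U|-|P\cap U|+t,
\]
which is (a). If \(U\supseteq A\), then \(Q\) contains \(S\setminus U\). Hence
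\[
        |Q\cap U|\le|Q|-|S\setminus U|<|S\cap U|+t\le|P\cap U|+t,
\]
which is (b).

For (c), observe that both \(P\setminus A\) and \(Q\setminus A\) contain \(S\setminus A\). The former has fewer than \(t\) further elements. The number of further elements of the latter is
\[
        |Q|-|Q\cap A|-|S\setminus A|<t+|S\cap A|-|Q\cap A|\le t+Y_A(P)-Y_A(Q).
\]
Thus \(P\) and \(Q\) differ in fewer than \(Y_A(P)-Y_A(Q)+2t\) elements outside \(A\).
\end{proof}

For positive integers \(L\) and \(a\), an \emph{\((L,a)\)-chain} is a sequence \(U_1\subset\dots\subset U_L\) with \(|U_i|=4^ia^2\). A set \(X\) is \emph{low} on this chain if \(Y_{U_i}(X)<0\) for all \(i\). For \(h>0\), it is \emph{\(h\)-split at \(g\in[L]\)} if
\[
        Y_{U_i}(X)\ge h\ \text{ for all } i\le g
        \qquad\text{and}\qquad
        Y_{U_i}(X)\le-h\ \text{ for all } i>g .
\]
It is \emph{\(h\)-split} if this holds for some \(g\in[L]\). The second lemma shows that split sets are far more common than low sets when \(L\) is large.

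\begin{lemma}\label{lem:chain}
Let \(h\ge1\) and \(a\ge2^{L+10}h\). Fix an \((L,a)\)-chain, and let \(X\) be a uniformly random subset of \(U_L\). Then
\[
        \PP(X\text{ is \(h\)-split})\ge\frac L{100}\max\big\{\PP(X\text{ is low}),\,2^{-L}\big\}.
\]
\end{lemma}

\begin{proof}
The sequence \(Y_i=Y_{U_i}(X)\) has independent centred increments, and \(Y_i\) has standard deviation \(2^{i-1}a\). Let \(W_1,\dots,W_L\) have independent centred Gaussian increments with the same variances. Define
\[
        \pi=\PP(W_1,\dots,W_L<0),\qquad
        \pi_g=\PP(W_1,\dots,W_g>0\text{ and }W_{g+1},\dots,W_L<0).
\]
All increments are negative with probability \(2^{-L}\), so \(\pi\ge2^{-L}\).

\begin{claim}\label{claim:gauss}
\(\sum_{g=1}^L\pi_g\ge e^{-4}L\pi\).
\end{claim}

\begin{poc}
Put \(G_i=W_i/(2^{i-1}a)\). The vector \(G=(G_1,\dots,G_L)\) has covariance matrix \(\Sigma=(2^{-|i-j|})_{i,j}\). Its density is proportional to \(e^{-R(x)/2}\), where
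\[
        R(x)=x^{\top}\Sigma^{-1}x=x_1^2+\frac43\sum_{i=1}^{L-1}\Big(x_{i+1}-\frac{x_i}2\Big)^2 .
\]
Use the convention \(x_{L+1}=G_{L+1}=0\). Changing the signs of \(x_1,\dots,x_g\) adds exactly \(\frac83x_gx_{g+1}\) to \(R(x)\). Therefore, if \(N\) is the event that all coordinates of \(G\) are negative, then
\begin{equation}\label{eq:reflect}
        \pi_g=\pi\cdot\EE\Big[\exp\Big(-\frac43G_gG_{g+1}\Big)\;\Big|\;N\Big].
\end{equation}
The row sums of \(\Sigma\) are at most \(3\), and hence so are its eigenvalues. This gives
\[
        \sum_{g=1}^Lx_gx_{g+1}\le\sum_{i=1}^Lx_i^2\le3R(x).
\]
Now \(R(G)\) is the squared length of the standard Gaussian vector \(\Sigma^{-1/2}G\), while \(N\) depends only on the direction of that vector. Its length and direction are independent, so \(\EE[R(G)\mid N]=L\). Averaging \eqref{eq:reflect} over \(g\) and applying Jensen's inequality, we obtain
\[
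        \frac1L\sum_{g=1}^L\pi_g\ge\pi\exp\Big(-\frac4{3L}\cdot3L\Big)=e^{-4}\pi .\qedhere
\]
\end{poc}

It remains to compare the two sequences. By the Berry--Esseen theorem, the distribution function of a sum of \(m\) independent uniform signs differs from that of the corresponding Gaussian by at most \(m^{-1/2}\). For the \(i\)-th increment, this error is at most \(1/(2^{i-1}a)\).

Consider the event that \((Y_1,\dots,Y_L)\) lies in a given product of intervals. Once all increments but one are fixed, the event confines the remaining increment to an interval. Replacing the increments by Gaussian ones, one at a time, therefore changes its probability by at most \(\sum_i2/(2^{i-1}a)\le4/a\). Moreover,
\[
        \PP(|W_i|<h\text{ for some }i)\le\sum_{i=1}^L\frac h{2^{i-1}a}\le\frac{2h}a .
\]
A set is \(h\)-split at no more than one position. Since \(1/a\le h/a\le2^{-10}\pi\), Claim~\ref{claim:gauss} yields
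\[
        \PP(X\text{ is \(h\)-split})\ge\sum_{g=1}^L\Big(\pi_g-\frac{6h}a\Big)
        \ge\Big(e^{-4}-\frac6{1024}\Big)L\pi\ge\frac{L\pi}{81}.
\]
Finally, \(\PP(X\text{ is low})\le\pi+4/a\le1.01\pi\) and \(2^{-L}\le\pi\). The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
We use chains of \(J\) different types. For \(j\in[J]\), put \(L_j=2^{J+1-j}\). Starting from \(h_J=t\), define for \(j=J,J-1,\dots,1\)
\[
        a_j=2^{L_j+10}h_j,\qquad w_j=2^{2L_j+J+5}a_j,\qquad h_{j-1}=5w_j .
\]
All these numbers are at least \(t\), and they increase as \(j\) decreases. Hence
\begin{equation}\label{eq:margin}
        h_i\ge2w_j+3t\quad\text{whenever } i<j .
\end{equation}
Let \(q_j\) be the probability that a uniformly random set is \(h_j\)-split on an \((L_j,a_j)\)-chain. Take \(k_j=\lceil2/q_j\rceil\) such chains, and call them the \emph{chains of type \(j\)}. We place all chains, of all types, on pairwise disjoint ground sets, and let \(C\) be the union of these ground sets. By Lemma~\ref{lem:chain},
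\begin{equation}\label{eq:number}
        k_j\le\frac3{q_j}\le\frac{300\cdot2^{L_j}}{L_j}.
\end{equation}

Let \(\cB\) consist of all \(X\subseteq C\) with the following three properties.
\begin{itemize}
\item[(B1)] For every \(j\) and every set \(U\) in a chain of type \(j\), we have \(|Y_U(X)|\le w_j\).
\item[(B2)] The set \(X\) is \(t\)-split on at least one chain.
\item[(B3)] For every \(j\), if \(X\) is low on a chain of type \(j\), then there is \(i<j\) such that \(X\) is \(h_i\)-split on a chain of type \(i\).
\end{itemize}

\begin{claim}
The family \(\cB\) is a \(t\)-core.
\end{claim}

\begin{poc}
Let \(S\subseteq C\). If no \(P\in\cB\) satisfies \(S\subseteq P\) and \(|P|<|S|+t\), then we may take \(\sigma(S)=S\). Otherwise, fix such a \(P\). By (B2), there is a least \(j\) for which \(P\) is \(t\)-split on a chain of type \(j\). Let this chain be \(U_1\subset\dots\subset U_{L_j}\), and let \(P\) be \(t\)-split at \(g\). Put
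\[
        A=U_g\qquad\text{and}\qquad\sigma(S)=S\setminus A .
\]

Suppose that \(Q\in\cB\) satisfies \(|Q|<|S|+t\) and \(Q\cap S=\sigma(S)\). Apply Lemma~\ref{lem:flip}(a) to \(U_1,\dots,U_g\), and Lemma~\ref{lem:flip}(b) to the remaining sets of the chain. This shows that \(Q\) is low on the chain. By (B3), \(Q\) is \(h_i\)-split on a chain of some type \(i<j\). Every set \(U\) in this second chain is disjoint from \(A\). Since both \(P\) and \(Q\) satisfy (B1), Lemma~\ref{lem:flip}(c) and \eqref{eq:margin} give
\[
        |Y_U(Q)-Y_U(P)|<2w_j+2t\le h_i-t .
\]
Thus \(P\) is \(t\)-split on a chain of type \(i\), contradicting the choice of \(j\).
\end{poc}

\begin{claim}
\(\mu_{1/2}(\cB)\ge1-601\cdot2^{-J}\).
\end{claim}

\begin{poc}
Let \(X\) be a uniformly random subset of \(C\). Its intersections with different chains are independent.

By \eqref{eq:number}, the chains of type \(j\) consist of at most \(300\cdot2^{L_j}\) sets \(U\) in total. For each of them, \(Y_U(X)\) has variance at most \(4^{L_j}a_j^2\). By Chebyshev's inequality, (B1) fails with probability at most
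\[
        \sum_{j=1}^J300\cdot2^{L_j}\cdot\frac{4^{L_j}a_j^2}{w_j^2}\le4^{-J}\sum_{j=1}^J2^{-L_j}\le4^{-J}.
\]

Let \(E_j\) be the event that \(X\) is \(h_j\)-split on no chain of type \(j\). Then
\[
        \PP(E_j)=(1-q_j)^{k_j}\le e^{-2}<\frac14 .
\]
Since \(h_j\ge t\), failure of (B2) implies all of \(E_1,\dots,E_J\). Its probability is therefore at most \(4^{-J}\).

By Lemma~\ref{lem:chain}, the set \(X\) is low on a given chain of type \(j\) with probability at most \(100q_j/L_j\). By \eqref{eq:number}, it is low on some chain of that type with probability at most \(300/L_j\). For (B3) to fail at \(j\), this event must occur together with \(E_1,\dots,E_{j-1}\). Hence (B3) fails with probability at most
\[
        \sum_{j=1}^J4^{1-j}\cdot\frac{300}{2^{J+1-j}}\le600\cdot2^{-J}.
\]
Adding the three estimates proves the claim.
\end{poc}

It remains to bound \(|C|\). We have \(h_{j-1}\le2^{3L_j+J+18}h_j\). Since \(\sum_jL_j<2\cdot2^J\) and \(J(J+18)\le10\cdot2^J\), it follows that \(h_0\le t\,2^{16\cdot2^J}\). By \eqref{eq:number}, the chains of type \(j\) occupy \(k_j4^{L_j}a_j^2\le w_j^2\) points. As \(w_{j+1}\le w_j/2\) for \(j<J\), we conclude that
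\[
        |C|\le\sum_{j=1}^Jw_j^2\le2w_1^2\le h_0^2\le t^2\,2^{32\cdot2^J}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Complementing every member of a family preserves its VC-dimension, and \(\gamma\) is unchanged when \(r\) is replaced by \(n-r\). We may therefore assume that \(r\le n/2\). Part (i) follows from \eqref{eq:FP} and
\[
        \frac{\binom nd}{\binom nr}
        =\prod_{i=d+1}^r\Big(1-\frac{n+1-2i}{n+1-i}\Big)
        \le\exp\Big(-\frac1n\sum_{i=d+1}^r(n+1-2i)\Big)=e^{-\gamma}.
\]

For (ii), put \(\ell=\log_2(1/\gamma)\). We may assume that \(\ell\ge128\), since otherwise the asserted bound is negative. Let \(J\ge1\) be the largest integer with \(64\cdot2^J\le\ell\), so that \(2^J>\ell/128\). Let \(\cB\subseteq2^C\) be the \(t\)-core from Proposition~\ref{prop:core}, and put \(m=|C|\). Then
\[
        m\le t^2\gamma^{-1/2}\qquad\text{and}\qquad\mu_{1/2}(\cB)\ge1-\frac{601\cdot128}\ell .
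\]
Since \(\gamma n=t^2+t(n-2r)\), we have
\begin{equation}\label{eq:fit}
        \frac mn\le\gamma^{1/2}\le\frac12
        \qquad\text{and}\qquad
        \frac{m(n-2r)^2}{n^2}\le\gamma^{3/2}.
\end{equation}
Identify \(C\) with \([m]\subseteq[n]\), and let \(F\) be a uniformly random \(r\)-subset of \([n]\). By Fact~\ref{fact:lift},
\[
        M(n,r,d)\ge\PP(F\cap C\in\cB)\binom nr .
\]

We show that \(F\cap C\) is nearly uniform on \(2^C\). For \(0\le i<m\), the conditional probability that \(i+1\in F\), given \(F\cap[i]\), is \(p_i=(r-|F\cap[i]|)/(n-i)\). The hypergeometric variable \(|F\cap[i]|\) has mean \(ir/n\) and variance at most \(i/4\). As \(i\le n/2\), the variable \(p_i\) has mean \(r/n\) and variance at most \(i/n^2\).

The relative entropy of a Bernoulli distribution of mean \(p\) with respect to one of mean \(1/2\) is at most \(4(p-1/2)^2\). By the chain rule and \eqref{eq:fit}, the relative entropy of the law of \(F\cap C\) with respect to the uniform law is at most
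\[
        4\sum_{i=0}^{m-1}\EE\Big(p_i-\frac12\Big)^2
        \le\frac{m(n-2r)^2}{n^2}+\frac{2m^2}{n^2}\le3\gamma .
\]
By Pinsker's inequality, the total variation distance between these laws is at most \(\sqrt{3\gamma/2}\le1/\ell\). Therefore
\[
        \PP(F\cap C\in\cB)\ge1-\frac{601\cdot128+1}\ell\ge1-\frac{10^5}\ell ,
\]
which proves (ii). The final assertions follow immediately from (i) and (ii).
\end{proof}

\section{Proof of Theorem~\ref{thm:limit}}

Fact~\ref{fact:lift} turns a core into a uniform family. The next proposition goes in the opposite direction, with no assumption on the structure of the family.

\begin{prop}\label{prop:converse}
For all \(1\le t\le r\le n\) and \(0<p<1\),
\[
        m_t(p)\ge\PP\big(\Bin(n,p)\ge r\big)\cdot\frac{M(n,r,r-t)}{\binom nr}.
\]
\end{prop}

\begin{proof}
Let \(\cF\subseteq\binom{[n]}r\) be a largest family with \(\VC(\cF)\le r-t\), and fix a linear order on \([n]\). For \(X\subseteq[n]\) with \(|X|\ge r\), let \(X^*\) consist of the first \(r\) elements of \(X\). Define
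\[
        \cB=\{X\subseteq[n]:|X|\ge r,\ X^*\in\cF\}.
\]

We check that \(\cB\) is a \(t\)-core. Let \(S\subseteq[n]\). If \(|S|\le r-t\), then no member of \(\cB\) has size less than \(|S|+t\), so any choice of \(\sigma(S)\) works. Otherwise, let \(T\) consist of the first \(r-t+1\) elements of \(S\). Choose \(B\subseteq T\) that is not a trace of \(\cF\) on \(T\), and put \(\sigma(S)=B\cup(S\setminus T)\).

Suppose that \(Q\in\cB\) satisfies \(|Q|<|S|+t\) and \(Q\cap S=\sigma(S)\). All elements of \(S\setminus T\) lie in \(Q\) and come after \(T\). Hence at most \(|Q|-|S\setminus T|\le r\) elements of \(Q\) come no later than the last element of \(T\). These elements all belong to \(Q^*\), and so \(Q^*\cap T=Q\cap T=B\). This contradicts \(Q^*\in\cF\).

Now choose the order uniformly at random. Independently, let \(X\) contain each point of \([n]\) with probability \(p\), independently of the other points. Conditioned on \(|X|\ge r\), the set \(X^*\) is uniform on \(\binom{[n]}r\) by symmetry. Thus the average of \(\mu_p(\cB)\) over all orders equals \(\PP(\Bin(n,p)\ge r)\,|\cF|/\binom nr\), and some order attains at least this value.
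\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Let \(0<p<p'<1\), and let \(n\to\infty\) with \(r/n\to p\). For a fixed finite set \(C\), the intersection of a uniformly random \(r\)-set with \(C\) converges in law to \(\mu_p\). Also \(\PP(\Bin(n,p')\ge r)\to1\). Hence Fact~\ref{fact:lift} and Proposition~\ref{prop:converse} give
\begin{equation}\label{eq:sandwich}
        m_t(p)\le\liminf\frac{M(n,r,r-t)}{\binom nr}\le\limsup\frac{M(n,r,r-t)}{\binom nr}\le m_t(p').
\end{equation}
Thus \(m_t\) is nondecreasing, and it has at most countably many discontinuities. If \(m_t\) is continuous at \(p\), then letting \(p'\) decrease to \(p\) proves the asymptotic formula.

Finally, suppose that \(0<t(1-2p)<1\). The parameter \(\gamma\) of Theorem~\ref{thm:main} tends to \(t(1-2p)\), so \eqref{eq:sandwich} implies that
\[
        m_t(p')\ge1-\frac{10^5}{\log_2\big(1/(t(1-2p))\big)}\qquad\text{for all }p'\in(p,1).
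\]
It follows that \(m_t(p')\to1\) as \(p'\) increases to \(1/2\). By monotonicity, \(m_t=1\) on \([1/2,1)\), and \(m_t\) is continuous at \(1/2\).
\end{proof}

\section{Some remarks}

The restriction on \(|Q|\) in Definition~\ref{def:core} is what makes dense cores possible. By Pajor's form of the Sauer--Shelah theorem~\cite{Pajor}, every \(\cB\subseteq2^C\) shatters at least \(|\cB|\) sets. A family that shatters none of its own members therefore has density at most \(1/2\). Our construction passes this barrier through Lemma~\ref{lem:flip}(b), where the restriction on \(|Q|\) controls the later sets of a chain.

Our results do not determine \(M_d(n)\) for fixed \(d\ge3\) and large \(n\), and they do not address the conjecture of Tran and Xu for \(d=3\). Theorem~\ref{thm:limit} identifies the leading term in the linear range as a supremum over finite cores. We have not evaluated this supremum for any \(p<1/2\), nor have we excluded discontinuities there.

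Theorem~\ref{thm:main} determines when the proportion of deleted sets tends to zero, but it leaves a gap in the rate. For small \(\gamma\), this proportion is at least of order \(\gamma\) and at most of order \(1/\log(1/\gamma)\). In our construction, each additional set in a chain multiplies the number of points by a constant. We suspect that this cost cannot be avoided.

\begin{conj}
There is an absolute constant \(c>0\) such that, for every \(d\ge2\),
\[
        M_d(2d+2)\le\Big(1-\frac c{\log d}\Big)\binom{2d+2}{d+1}.
\]
\end{conj}

\end{document}
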